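# A short proof of compactness for the super-Liouville equation with Dirichlet–chiral boundary condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Zhu proved that bounded-energy solutions of the super-Liouville equation with a Dirichlet–chiral boundary condition do not blow up. We give a short proof that treats interior and boundary points together. It rescales once, at the thinnest part of the neck, and needs no analysis of bubbles, no energy identity and no boundary Pohozaev identity. It also shows that the scalar field is bounded without any boundary condition on the spinor.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a bounded smooth domain, let $u_0\in C^\infty(\overline\Omega)$, and let $\mathcal D$ be the Dirac operator. We consider a real function $u$ and a spinor $\psi$, both smooth on $\overline\Omega$, that solve the super-Liouville system

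$$-\Delta u=2e^{2u}-e^u|\psi|^2,\qquad \mathcal D\psi=-e^u\psi\qquad\text{in }\Omega. \tag{1}$$

The chiral boundary operator is $\mathbf B\psi=\frac12(\psi-i\tau\cdot\psi)$, where $\tau$ is the unit tangent field of $\partial\Omega$.

**Theorem.** *For every $\Lambda>0$ there is a constant $C=C(\Omega,u_0,\Lambda)$ with the following property. Let $(u,\psi)$ solve (1), with*

$$u=u_0\ \text{ on }\partial\Omega,\qquad \int_\Omega\big(e^{2u}+|\psi|^4\big)\le\Lambda. \tag{2}$$

*Then:*

*(i) $\|u\|_{L^\infty(\Omega)}\le C$.*

*(ii) If also $\mathbf B\psi=0$ on $\partial\Omega$, then $\|\psi\|_{L^\infty(\Omega)}\le C$.*

In particular, for a bounded-energy sequence of solutions of the Dirichlet–chiral problem, the blow-up set of $u_n$ and $|\psi_n|$ in $\overline\Omega$ is empty. This is the main theorem of Liu and Zhu [LZ, Theorem 1.1].

**Previous work.** For $\psi=0$, the interior theory is due to Brezis and Merle [BM] and the boundary estimates to Nagasaki and Suzuki [NS]. System (1) was introduced by Jost, Wang and Zhou [JWZ]. Its blow-up theory was developed in [JWZ, JWZZ1] in the interior, and in [JWZZ2, JZZ] for Neumann–chiral boundary conditions.

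To my knowledge, the only earlier proof for the Dirichlet–chiral problem is that of [LZ]. It excludes interior blow-up by the concentration theorem of [JWZZ1]. At a boundary blow-up point, it estimates the local mass of $-\Delta u_n$ in two ways:

- A boundary Pohozaev identity and decay estimates show that the mass is zero.
- A bubbling analysis shows that it is at least $4\pi$. Since $-\Delta u_n$ has no fixed sign, this uses boundary small-energy regularity, the mass of entire solutions, removable singularity theorems, a reduction to one bubble, and an energy identity for the spinor.

**What is new.** The proof below uses none of these results. It quotes only standard linear theory for $\Delta$ and $\bar\partial$. Statement (i) is also stronger than the result of [LZ], because it imposes no boundary condition on $\psi$.

The idea is as follows. Around a high maximum of $u$, choose the radius $r$ that minimizes $\log r$ plus the mean of $u$ on the circle of radius $r$. At this scale $e^u$ tends to zero away from finitely many points, and $-\Delta u$ tends to a sum of point masses. A holomorphic function attached to (1) forces these masses to equal $4\pi$ and to be in equilibrium. No such configuration is compatible with the minimality of $r$.

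**Borrowed ideas.** The holomorphic function is the quadratic differential of [JWZ, §3]; we reprove its holomorphy. Reading masses and equilibrium conditions from a Laurent expansion is the method of [NS] for the Liouville equation. The use of Jensen's inequality in Step 4 comes from [BM]. Rescaling at a critical radius of a weighted spherical mean is familiar from Schoen's analysis of isolated simple blow-up points; see [L].

## 2. Preliminaries

Identify $\mathbb R^2$ with $\mathbb C$, and write $\partial=\partial_z$ and $\bar\partial=\partial_{\bar z}$, so that $\Delta=4\partial\bar\partial$. We use the Sobolev–Morrey embeddings and the following Calderón–Zygmund estimates, valid for $1<p<\infty$.

- **(A)** If $k\in C^\infty(\overline\Omega)$ vanishes on $\partial\Omega$, then $\|k\|_{W^{2,p}}\le C\|\Delta k\|_{L^p}$ [GT, Ch. 9]. If moreover $\Delta k=\operatorname{div}X$, then $\|k\|_{W^{1,p}}\le C\|X\|_{L^p}$ [S].
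- **(B)** For discs $B'\Subset B$ and smooth $f$, we have $\|f\|_{W^{1,p}(B')}\le C(\|\bar\partial f\|_{L^p(B)}+\|f\|_{L^p(B)})$. This is the localized form of the estimate in [A, Ch. V].

As in [JWZ], a spinor is a pair $(f,g)$ of complex functions. A vector $\xi\in\mathbb C$ acts by $\xi\cdot(f,g)=(\xi g,-\bar\xi f)$, and $\mathcal D(f,g)=2(\bar\partial g,-\partial f)$. Write $\psi=(\bar a,b)$. The Dirac equation in (1) becomes

$$2\bar\partial a=e^u\bar b,\qquad 2\bar\partial b=-e^u\bar a. \tag{3}$$

The condition $\mathbf B\psi=0$ becomes $\bar a=i\tau b$, or equivalently $\bar b=i\tau a$.

**Lemma.** *For every solution of (1), the function*

$$T=\partial^2u-(\partial u)^2-\tfrac12(a\,\partial b-b\,\partial a)$$

*is holomorphic.*

*Proof.* Put $F=2e^{2u}-e^u|\psi|^2$. Then

$$4\bar\partial\big(\partial^2u-(\partial u)^2\big)=-\partial F+2F\partial u=e^u\big(\partial|\psi|^2-|\psi|^2\partial u\big).$$

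Conjugating (3) gives $a\,\partial\bar a+b\,\partial\bar b=0$. Hence

$$
\begin{aligned}
2\bar\partial(a\,\partial b-b\,\partial a)&=e^u\bar b\,\partial b-a\,\partial(e^u\bar a)+e^u\bar a\,\partial a-b\,\partial(e^u\bar b)\\
&=e^u\big(\partial|\psi|^2-|\psi|^2\partial u\big).
\end{aligned}
$$

Subtracting gives $\bar\partial T=0$. ∎

## 3. Proof of (i)

Suppose that $(u_n,\psi_n)$ satisfy (1) and (2), and that $\|u_n\|_{L^\infty}\to\infty$. Constants $C$ are independent of $n$, and we pass to subsequences freely.

### Step 1. Two linear estimates

Let $h$ be the harmonic function with boundary values $u_0$. Put $w_n=u_n-h$ in $\Omega$ and $w_n=0$ outside $\Omega$. Let $x_n$ be a maximum point of $w_n$, and set

$$\lambda_n=e^{-w_n(x_n)},\qquad F_n=e^{u_n}\big(2e^{u_n}-|\psi_n|^2\big).$$

We have $e^{u_n}\le C/\lambda_n$. So (2) and Hölder's inequality give

$$\|F_n\|_{L^1}\le C,\qquad \|F_n\|_{L^{4/3}}\le C\|e^{u_n}\|_{L^4}\le C\lambda_n^{-1/2}.$$

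By (A) and the embeddings $W^{2,4/3}\subset W^{1,4}\subset C^{1/2}$,

$$|w_n(x)-w_n(y)|\le C\big(|x-y|/\lambda_n\big)^{1/2}\qquad(x,y\in\mathbb C). \tag{4}$$

Since $w_n=0$ on $\partial\Omega$ and $\|w_n\|_{L^\infty}\to\infty$, it follows that $\lambda_n\to0$. In particular $x_n\in\Omega$.

On the whole plane, $-\Delta w_n$ is the real signed measure

$$4\pi\rho_n:=F_n\,dx|_\Omega+\partial_\nu w_n\,ds|_{\partial\Omega},$$

where $\nu$ is the outer normal. For every harmonic $\varphi\in C^\infty(\overline\Omega)$, Green's formula gives $\int_{\partial\Omega}\varphi\,\partial_\nu w_n=-\int_\Omega\varphi F_n$. The maximum principle and duality then yield $\int_{\partial\Omega}|\partial_\nu w_n|\le\|F_n\|_{L^1}$. As $w_n$ has compact support, we obtain

$$w_n(x)=-2\int\log|x-y|\,d\rho_n(y),\qquad |\rho_n|(\mathbb C)\le C. \tag{5}$$

### Step 2. The choice of scale

For $r>0$ define

$$
\begin{aligned}
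\phi_n(r)&=\log r+\frac1{2\pi}\int_0^{2\pi}w_n(x_n+re^{i\theta})\,d\theta\\
&=\log r-2\int\log\max(r,|y-x_n|)\,d\rho_n(y).
\end{aligned} \tag{6}
$$

The second expression follows from (5). It shows that $\phi_n$ is Lipschitz as a function of $\log r$, uniformly in $n$. Also $\phi_n(\lambda_n)\ge-C$ by (4), and $\phi_n(r)=\log r$ for $r\ge\operatorname{diam}\Omega$.

Let $r_n$ minimize $\phi_n$ on $[\lambda_n,\infty)$, and put $\kappa_n=\phi_n(r_n)$. Jensen's inequality on each circle gives

$$2\pi e^{2\kappa_n}\log\frac1{\lambda_n}\le2\pi\int_{\lambda_n}^1e^{2\phi_n(r)}\frac{dr}r\le\int_{B_1(x_n)}e^{2w_n}\le C.$$

Thus $\kappa_n\to-\infty$. The three properties of $\phi_n$ just listed then force

$$r_n/\lambda_n\to\infty,\qquad r_n\to0. \tag{7}$$

### Step 3. Rescaling

On $\Omega_n=(\Omega-x_n)/r_n$ put

$$U_n(z)=u_n(x_n+r_nz)+\log r_n,\qquad \Psi_n(z)=r_n^{1/2}\psi_n(x_n+r_nz),$$

and write $\Psi_n=(\bar a_n,b_n)$. These pairs solve (1), and $\int_{\Omega_n}|\Psi_n|^4\le\Lambda$.

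Since $r_n\to0$ and $\partial\Omega$ is smooth, we may assume that $\Omega_n$ converges to a set $H$ that is either $\mathbb C$ or an open half-plane. Convergence means that each compact subset of $H$ eventually lies in $\Omega_n$, and each compact subset of $\mathbb C\setminus\overline H$ is eventually disjoint from $\overline{\Omega_n}$.

Let $\mu_n$ be the image of $\rho_n$ under $x\mapsto(x-x_n)/r_n$. It is supported in $\overline{\Omega_n}$, and in $\Omega_n$ it has density $\frac1{4\pi}(2e^{2U_n}-e^{U_n}|\Psi_n|^2)$. By (5) and (6),

$$v_n(z):=w_n(x_n+r_nz)+\log r_n-\kappa_n=2\int\log\frac{\max(1,|y|)}{|z-y|}\,d\mu_n(y). \tag{8}$$

By definition,

$$U_n(z)=\kappa_n+v_n(z)+h(x_n+r_nz)\qquad\text{in }\Omega_n. \tag{9}$$

We may assume that $\mu_n\to\mu$ and $|\mu_n|\to\sigma$ when tested against continuous functions vanishing at infinity. Both limits are finite measures supported in $\overline H$.

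Fix $s>0$. By (7) and minimality, $\phi_n(sr_n)-\phi_n(r_n)\ge0$ for large $n$. Using (6) and letting $n\to\infty$, we get

$$\Phi(s):=\log s+2\int\log\frac{\max(1,|y|)}{\max(s,|y|)}\,d\mu(y)\ \ge\ 0\qquad\text{for all }s>0. \tag{10}$$

The passage to the limit is valid because the integrand is continuous with compact support.

We shall contradict (10) by determining $\mu$. For this we use its Cauchy transform

$$R(z)=\int\frac{d\mu(y)}{y-z}.$$

This function is locally integrable, is holomorphic off the support of $\mu$, and satisfies $\bar\partial R=-\pi\mu$ in distributions.

By (8), $\partial v_n(z)=\int(y-z)^{-1}d\mu_n(y)$ for $z\notin\partial\Omega_n$. If $z\notin\overline H$, then $\mu_n$ and $\partial v_n$ vanish on a fixed neighbourhood of $z$ for large $n$. Therefore

$$R=0\quad\text{on }\mathbb C\setminus\overline H. \tag{11}$$

### Step 4. Convergence away from a finite set

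The set $S=\{p\in H:\sigma(\{p\})\ge\frac1{24}\}$ is finite. Given $p\in H\setminus S$, choose a disc $B=B_{2\delta}(p)\Subset H$ with $\delta<\frac14$ and $\sigma(\overline B)<\frac1{24}$. For large $n$ we have $|\mu_n|(B)<\frac1{24}$. So there is a probability measure $\gamma_n$ on $B$ with $\gamma_n\ge24|\mu_n|$ on $B$.

Let $z\in B_\delta(p)$. The kernel in (8) is uniformly bounded for $y\notin B$, and $|z-y|<1$ for $y\in B$. Hence, by Jensen's inequality,

$$e^{12v_n(z)}\le C\exp\Big(\int_B\log\frac1{|z-y|}\,d\gamma_n(y)\Big)\le C\int_B\frac{d\gamma_n(y)}{|z-y|}.$$

The right side is bounded in $L^1(B_\delta(p))$. Since $\kappa_n\to-\infty$, (9) gives

$$e^{U_n}\to0\quad\text{in }L^{12}_{\rm loc}(H\setminus S). \tag{12}$$

By (3), (12) and the $L^4$ bound on $\Psi_n$, both $\bar\partial a_n$ and $\bar\partial b_n$ tend to $0$ in $L^3_{\rm loc}(H\setminus S)$. By (B), we may assume that

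$$a_n\to a,\quad b_n\to b\qquad\text{weakly in }W^{1,3}_{\rm loc}\text{ and locally uniformly on }H\setminus S. \tag{13}$$

The limits are holomorphic on $H\setminus S$ and lie in $L^4(H)$. They therefore extend holomorphically to $H$.

By (12) and (13), the density of $\mu_n$ tends to $0$ in $L^6_{\rm loc}(H\setminus S)$. Consequently

$$\mu|_H=\sum_{j=1}^Nm_j\delta_{p_j},$$

with $N\ge0$, distinct points $p_j\in S$, and real numbers $m_j\ne0$. We also have

$$\partial U_n\to R\quad\text{locally uniformly on }H\setminus S. \tag{14}$$

To see this, take a compact set $K\subset H\setminus S$ and a cutoff $\chi\in C_c(H\setminus S)$ equal to $1$ near $K$. The contribution of $\chi\mu_n$ to $\partial v_n$ tends to $0$ uniformly on $K$, by Hölder's inequality. The contribution of $(1-\chi)\mu_n$ is uniformly Lipschitz on $K$ and converges pointwise to $R$. Finally, $\partial U_n-\partial v_n=O(r_n)$ by (9).

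### Step 5. The masses equal one and are in equilibrium

Let $T_n$ be the holomorphic function that the Lemma attaches to $(U_n,\Psi_n)$. By (13) and (14),

$$T_n\to R'-R^2-\tfrac12(ab'-ba')$$

in distributions on $H\setminus S$. By the mean value property, the convergence is locally uniform there.

For large $n$, the function $T_n$ is holomorphic on a fixed disc around $p_j$, including the centre. The maximum principle therefore bounds $T_n$ near $p_j$, uniformly in $n$. Since $a$ and $b$ are holomorphic on $H$, it follows that $R'-R^2$ is bounded near $p_j$.

Write $R(z)=-\dfrac{m_j}{z-p_j}+c_j+O(|z-p_j|)$. Then

$$R'-R^2=\frac{m_j-m_j^2}{(z-p_j)^2}+\frac{2m_jc_j}{z-p_j}+O(1).$$

As $m_j\neq0$, we conclude that

$$m_j=1,\qquad c_j=0\qquad(1\le j\le N). \tag{15}$$

### Step 6. The contradiction

We first show that $\mu=0$ if $H$ is a half-plane. A rigid motion of the plane only multiplies the Cauchy transform by a constant of modulus one, so it preserves (11) and (15). For this claim we may thus take $H=\{\operatorname{Im}z>0\}$.

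Let $z\in H\setminus S$. Since $\mu$ is real, (11) gives

$$0=\overline{R(\bar z)}=\int\frac{d\mu(y)}{\bar y-z}.$$

Subtract this from the definition of $R(z)$. The part of $\mu$ on the real axis cancels, leaving

$$R(z)=\sum_{k=1}^N\Big(\frac1{p_k-z}+\frac1{z-\bar p_k}\Big).$$

By (15),

$$0=\sum_jc_j=\sum_{j\ne k}\frac1{p_k-p_j}+\sum_{j,k}\frac1{p_j-\bar p_k}.$$

The first sum on the right vanishes by antisymmetry. Every term of the second has negative imaginary part. Hence $N=0$. Then $R=0$ almost everywhere in $\mathbb C$, and $\mu=-\frac1\pi\bar\partial R=0$, as claimed.

Thus, whether $H$ is the plane or a half-plane, $\mu=\sum_{j=1}^N\delta_{p_j}$ for some $N\ge0$.

- If $N=0$, then $\Phi(s)=\log s<0$ for $s<1$.
- If $N\ge1$, then $\Phi(s)=(1-2N)\log s+O(1)\to-\infty$ as $s\to\infty$.

Both cases contradict (10). This proves (i). ∎

## 4. Proof of (ii)

By (i), (2) and (3), the functions $a$, $b$, $\bar\partial a$ and $\bar\partial b$ are bounded in $L^4(\Omega)$. Extend $\tau$ to a smooth complex function on $\overline\Omega$, and put $k=\bar a-i\tau b$. The chiral condition says that $k=0$ on $\partial\Omega$. Moreover,

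$$\tfrac14\Delta k=\bar\partial\big(\partial\bar a\big)-\partial\big(\bar\partial(i\tau b)\big),$$

where $\partial\bar a=\overline{\bar\partial a}$ and $\bar\partial(i\tau b)$ are bounded in $L^4$. By (A), $k$ is bounded in $W^{1,4}(\Omega)$.

Hence $\bar\partial\bar a=\bar\partial k+\bar\partial(i\tau b)$ is bounded in $L^4$ as well. So $a$ is bounded in $W^{1,4}(\Omega)\subset L^\infty(\Omega)$. The boundary condition is symmetric in $a$ and $b$, so the same argument bounds $b$. ∎
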